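# Critical Field for Fractional Quantum Hall States on the Bergman Ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Laughlin states of exponent $m$ on the Bergman ball $\mathbb B^d_\rho$ in a magnetic field $B$, and send the number of particles to infinity at fixed radius $\rho$. Put $k=B\rho^2/2$. For $k>(2m-1)d$ the liquid fills the ball, however its outer orbitals are chosen. All its correlation functions are then bounded above and below by constant multiples of the $m$-th powers of those of the filled Landau level at field $B/m$. The threshold is sharp: for $d<k<(2m-1)d$ a suitable choice of outer orbitals drives every particle to the boundary. For large $k$ we obtain the density $(B/2\pi m)^d$ with relative error $O(1/k)$, and its response to an external potential. The results hold in every dimension $d\ge1$.

## 1 Introduction

The fractional quantum Hall effect (QHE) is described by the Laughlin wavefunction [1], which is a power of a Slater determinant in the lowest Landau level (LLL). After the work of Zhang and Hu [2], such states were constructed on $\mathbb{CP}^d$ [3, 4].

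Jellal [5] treated the negatively curved counterpart, the Bergman ball. For the state $\nu=1$ he found a finite density in the limit $N,\rho\to\infty$, and a two-point function that vanishes at coincident points. The edge of this state was studied in [6]. On the disc it is an exactly solvable plasma [7]. Hasebe [8] recently constructed Laughlin states on the hyperboloid and computed the density at $\nu=1$. These density calculations rely on the state being a single determinant.

Powers of determinants have also been studied by mathematicians. Berman [9] determined their macroscopic distribution. Carroll, Marzo, Massaneda and Ortega-Cerdà [10] obtained a rate of equidistribution on compact manifolds. Thoma [11] proved microscopic density bounds for the Euclidean Coulomb gas, whose pair structure is absent from our problem when $d\ge2$.

These results do not decide what happens on the ball at fixed $\rho$. There a fixed fraction of a droplet lies at its edge, and the particles may all escape to the boundary as $N\to\infty$. We show that the critical field for this to be possible is

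$$B\rho^2=2(2m-1)d .$$

Above it we determine every correlation function up to constant factors. To our knowledge, neither statement was known for $m>1$.

The main new tool is an $L^p$ form of the Pauli principle (Lemma 2), obtained by the Riesz–Thorin method. Lemma 1 is in the spirit of the averaging arguments of [11]. Section 5 uses the transport plan of Lev and Ortega-Cerdà [12] and the exchange identity of [10, 13], and carries that argument one order further.

In section 2 we review the LLL and define the states. In section 3 we estimate their correlation functions, and in section 4 we show that the critical field cannot be lowered. Section 5 deals with the density and incompressibility. Low dimensions and the flat limit are discussed in section 6, and we conclude in section 7.

## 2 Landau problem on $\mathbb B^d_\rho$

### 2.1 One particle in LLL

We rescale to the unit ball $\mathbb B$ and set

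$$\delta(z)=1-|z|^2,\qquad d\mu=\frac{d!}{\pi^d}\,\frac{dv}{\delta^{d+1}},\qquad k=\frac{B\rho^2}{2},$$

where $dv$ is Lebesgue measure. Gradients, distances and the Laplacian refer to the invariant metric that is Euclidean at the origin. The LLL exists for $k>d$. It consists of the functions $g\,\delta^{k/2}\in L^2(\mu)$ with $g$ holomorphic [5].

We use the following standard facts [14]. The involution $\varphi_b$ of $\mathbb B$ exchanging $0$ and $b$ preserves $\mu$, and

$$1-\langle\varphi_b(u),\varphi_b(u')\rangle=\frac{\delta(b)\,(1-\langle u,u'\rangle)}{(1-\langle u,b\rangle)(1-\langle b,u'\rangle)},\qquad \operatorname{dist}(b,z)=\operatorname{artanh}|\varphi_b(z)|. \tag{1}$$

For $a>d$ and holomorphic $g\in L^2(\delta^a\mu)$,

$$g(x)=c_a\int\frac{g(z)\,\delta(z)^a}{(1-\langle x,z\rangle)^a}\,d\mu(z),\qquad c_a=\frac{(a-1)\cdots(a-d)}{d!}. \tag{2}$$

In particular $\int\delta^a\,d\mu=1/c_a$.

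### 2.2 Filled level at field $B/m$

Fix $m\ge1$ and put

$$\kappa=\frac km,\qquad p=2m,\qquad p'=\frac{2m}{2m-1}.$$

A tilde denotes multiplication by $\delta^{\kappa/2}$ in each variable. By (1), the involution

$$(S_bg)(u)=g(\varphi_b(u))\,\delta(b)^{\kappa/2}(1-\langle u,b\rangle)^{-\kappa}$$

satisfies $|\widetilde{S_bg}|=|\tilde g|\circ\varphi_b$.

For $\kappa>d$, let $A^2$ be the space of holomorphic $g$ with squared norm $c_\kappa\int|\tilde g|^2d\mu<\infty$. Its reproducing kernel is $K(x,z)=(1-\langle x,z\rangle)^{-\kappa}$. The filled level at field $B/m$ has $M$-point function $c_\kappa^M\,G(b)$, where

$$G(b)=\det\big[\tilde K(b_i,b_j)\big]_{i,j=1}^M,\qquad b=(b_1,\dots,b_M). \tag{3}$$

### 2.3 Laughlin states

Let $H_N$ be an $N$-dimensional space of functions holomorphic near the closed ball. Let $D$ be the Slater determinant of a basis. The Laughlin state is

$$\Psi_N=D^m\prod_{j=1}^N\delta(z_j)^{k/2},\qquad |\Psi_N|^2=|\tilde D|^p .$$

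It is fermionic for odd $m$ and bosonic for even $m$. Only $|\Psi_N|^2$ enters below, so $m\ge1$ may be real.

We call a sequence $(H_N)$, with $N\to\infty$, **complete** if each polynomial belongs to $H_N$ for all large $N$. The basic example is the closed-shell droplet, where $H_N$ is the space $\mathcal P_n$ of polynomials of degree at most $n$. In general each fixed orbital is eventually occupied, and the outer orbitals are arbitrary.

For a function of $n$ particles we write

$$\|F\|_r^r=\frac1{n!}\int|F|^r\,d\mu^n .$$

With the normalization $\|\tilde D\|_p=1$, the correlation functions with respect to $\mu$ are

$$R_N^{(M)}(b)=\|\tilde D(b_1,\dots,b_M,\cdot)\|_p^p,\qquad R_N=R_N^{(1)}. \tag{4}$$

Expectation in the state is denoted by $\mathbb E$. In Lemma 1 and section 5 we also allow an external potential on the associated plasma. This means that $|\Psi_N|^2$ is multiplied by $\prod_je^{V(z_j)}$ and normalized again.

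## 3 Correlation functions

**Theorem 1.** *Let $m\ge1$ and $k>(2m-1)d$. For every $M$ there are constants $c,C>0$, depending only on $d,m,k,M$, such that every complete sequence satisfies*

$$c\,G(b)^m\le\liminf_{N\to\infty}R_N^{(M)}(b)\le\sup_N R_N^{(M)}(b)\le C\,G(b)^m\qquad\text{for all }b\in\mathbb B^M .$$

The proof needs three lemmas.

### 3.1 Overcrowding

**Lemma 1.** *Let $k>d$, $|\nabla V|\le\sqrt k$ and $\int\delta^ke^Vd\mu<\infty$. For every $H_N$ we have $R_N^{(M)}\le Ck^{dM}$, with $C=C(d,m,M)$.*

*Proof.* Let $U=\{|u|<1/(8\sqrt k)\}$, and let $n_A$ be the number of particles in a set $A$. On $2U$, the functions $\delta^k$, $d\mu/dv$ and $e^{V\circ\varphi_b-V(b)}$ are bounded above and below by positive constants depending only on $d$.

Fix $b\in\mathbb B$ and the last $N-M$ particles. Apply $S_b$ to each of the first $M$ variables of $D$, and call the result $F$. It is holomorphic and alternating, so each monomial in its Taylor series has $M$ distinct exponent vectors. Hence $F$ vanishes at $0$ to order at least $o_M$, where $o_M$ depends only on $d,M$ and $o_M/M\to\infty$.

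The function $\tau\mapsto\int_{U^M}|\tau^{-o_M}F(\tau u)|^p\,dv$ is radial and subharmonic, hence increasing in $|\tau|$. Therefore

$$\int_{U^M}|F|^p\,dv\le2^{-p\,o_M}\int_{(2U)^M}|F|^p\,dv .$$

Integrate over the other particles, and write $(n)_M=n(n-1)\cdots(n-M+1)$. This gives

$$\mathbb E\,(n_{\varphi_b(U)})_M\le C_d^M\,2^{-p\,o_M}\,\mathbb E\,n_{\varphi_b(2U)}^M .$$

Put $A_M=\sup_b\mathbb E\,n_{\varphi_b(U)}^M$, which is at most $N^M$. The set $\varphi_b(2U)$ is covered by $L=L(d)$ sets of the form $\varphi_{b'}(U)$. Also $n^M\le(2M)^M+2^M(n)_M$. Consequently

$$A_M\le(2M)^M+(2C_dL)^M\,2^{-p\,o_M}A_M .$$

For large $M$ the last coefficient is at most $1/2$, so $A_M\le2(2M)^M$. Hölder's inequality then bounds $A_M$ for every $M$.

Finally, apply the sub-mean value inequality on $U^M$ to $|(S_{b_1}\otimes\cdots\otimes S_{b_M})D|^p$. We obtain

$$R_N^{(M)}(b)\le\big(C_d/\mu(U)\big)^M\,\mathbb E\prod_in_{\varphi_{b_i}(U)}\le(C_d'k^d)^MA_M.\qquad\square$$

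### 3.2 Pauli principle in $L^p$

The next inequality turns an upper bound on a correlation function into a lower bound. Here $V=0$.

**Lemma 2.** *For $e_1,\dots,e_M\in H_N$ and $b\in\mathbb B^M$,*

$$\big|\det[\tilde e_a(b_i)]\big|\le R_N^{(M)}(b)^{1/2m}\,\big\|R_N^{(M)}\big\|_\infty^{1-1/m}\prod_{a=1}^M\|\tilde e_a\|_{p'}. \tag{5}$$

*Proof.* We may assume that the $e_a$ are independent and that the norms on the right are finite. On alternating functions define

$$(f\wedge F)(z_1,\dots,z_n)=\sum_j(-1)^{j-1}f(z_j)F(\dots,\widehat{z_j},\dots),\qquad \mathsf a(f)\Phi=\int f(z)\,\Phi(z,\cdot)\,d\mu(z).$$

These operators are transposes for the pairing $(F,\Phi)=\frac1{n!}\int F\Phi\,d\mu^n$. The canonical anticommutation relations give, independently of the particle number,

$$\|\mathsf a(f)\Phi\|_2\le\|f\|_2\,\|\Phi\|_2. \tag{6}$$

Complete the $e_a$ to a basis of $H_N$, and expand $D$ by Laplace's rule in its first $M$ variables. Only one term survives multiplication by $e_1\wedge\dots\wedge e_M$, so

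$$\tilde e_1\wedge\dots\wedge\tilde e_M\wedge\tilde D(b,\cdot)=\det[\tilde e_a(b_i)]\;\tilde D .$$

Pair this identity with $\Phi=\overline{\tilde D}\,|\tilde D|^{p-2}$. This function is alternating, with $(\tilde D,\Phi)=1$ and $|\Phi|^{p'}=|\tilde D|^p$. By Hölder's inequality and (4),

$$\big|\det[\tilde e_a(b_i)]\big|\le R_N^{(M)}(b)^{1/p}\,\big\|\mathsf a(\tilde e_M)\cdots\mathsf a(\tilde e_1)\Phi\big\|_{p'}. \tag{7}$$

Put $f_a=\tilde e_a/\|\tilde e_a\|_{p'}$. For any function $f$ write $f^{[w]}=(f/|f|)\,|f|^{p'w}$, with value zero where $f=0$. On the strip $\frac12\le\operatorname{Re}w\le1$ consider

$$X(w)=\mathsf a(f_M^{[w]})\cdots\mathsf a(f_1^{[w]})\,\Phi^{[w]}.$$

The function $\Phi^{[w]}$ is still alternating. On the line $\operatorname{Re}w=\frac12$, all the inputs have $L^2$ norm one, and (6) gives $\|X(w)\|_2\le1$. On the line $\operatorname{Re}w=1$, the triangle inequality gives

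$$\|X(w)\|_1\le\int\prod_a|f_a(z_a)|^{p'}\,R_N^{(M)}(z)\,d\mu^M\le\|R_N^{(M)}\|_\infty .$$

Since $1/p'=(1-\theta)/2+\theta$ with $\theta=1-1/m$, the three-lines argument of the Riesz–Thorin theorem yields

$$\|X(1/p')\|_{p'}\le\|R_N^{(M)}\|_\infty^{1-1/m}.$$

To justify analyticity and boundedness, first set $f_a$ and $\Phi$ to zero where their moduli lie outside $[1/L,L]$. This preserves alternation and both boundary estimates. Then let $L\to\infty$, using that $f_a\in L^p$ and that $\mathsf a(f)$ is bounded on $L^{p'}$ by $N\|f\|_p$. Inserting the result in (7) proves (5). $\square$

The critical field can be read off from (5). The constant orbital satisfies

$$\|\tilde1\|_{p'}^{p'}=\int\delta^{k/(2m-1)}\,d\mu, \tag{8}$$

which is finite exactly when $k>(2m-1)d$.

### 3.3 Interpolation at finitely many points

**Lemma 3.** *Given distinct $b_1,\dots,b_M\in\mathbb B$, there is a linear map $T$ of finite rank on holomorphic functions such that $Tg$ is holomorphic near the closed ball, $Tg(b_i)=g(b_i)$, and*

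$$|\widetilde{Tg}(z)|\le C\,\sup|\tilde g|\,\sum_i\delta(\varphi_{b_i}(z))^{\kappa/2}. \tag{9}$$

*The constant depends only on $d,\kappa,M$.*

*Proof.* Join two of the points when their distance is less than $r_0=1/(4M\sqrt d)$. Let $\mathcal C$ be a connected component, and choose $x\in\mathcal C$. Then $\varphi_x(\mathcal C)\subset\{|u|<1/(4\sqrt d)\}$.

Interpolate $S_xg$ in each coordinate separately, taking as nodes the coordinates of the points of $\varphi_x(\mathcal C)$, with multiplicity. This gives a polynomial $P$ of degree less than $M$ in each coordinate, which agrees with $S_xg$ on $\varphi_x(\mathcal C)$. Hermite's contour formula on the circles $|u_a|=1/(2\sqrt d)$ bounds its coefficients by $C\sup|\tilde g|$, uniformly in the nodes. Thus $g_{\mathcal C}=S_xP$ agrees with $g$ on $\mathcal C$ and obeys (9).

For $b_i\in\mathcal C$ and $b_j\notin\mathcal C$, put

$$h_{ij}(z)=\frac{\langle\varphi_{b_j}(z),\varphi_{b_j}(b_i)\rangle}{|\varphi_{b_j}(b_i)|^2}.$$

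It equals $1$ at $b_i$, vanishes at $b_j$, and is bounded by $\coth r_0$. The required map is

$$Tg=\sum_{\mathcal C}g_{\mathcal C}\prod_{b_j\notin\mathcal C}\Big(1-\prod_{b_i\in\mathcal C}(1-h_{ij})\Big).\qquad\square$$

### 3.4 Thermodynamic limit

We now prove Theorem 1. Both sides vanish when two points coincide, so let the $b_i$ be distinct. The hypothesis on $k$ implies $\kappa>d$.

*Lower bound.* Let $e_1,\dots,e_M$ be an orthonormal basis of the span of the $K(\cdot,b_i)$ in $A^2$. Then $|\tilde e_a|\le1$ and $|\det[\tilde e_a(b_i)]|^2=G(b)$.

Replacing $e_a$ by $Te_a$ leaves the determinant unchanged. By (8), (9) and the invariance of $\mu$, we have $\|\widetilde{Te_a}\|_{p'}\le C$ uniformly in $b$.

The Taylor polynomials of $Te_a$ converge uniformly on the closed ball, hence also in this norm. Each of them belongs to $H_N$ for large $N$. Apply Lemmas 1 and 2 to these polynomials, let $N\to\infty$, and then let their degree grow. The result is

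$$G(b)^{1/2}\le C\liminf_{N\to\infty}R_N^{(M)}(b)^{1/2m}.$$

*Upper bound.* Take a function $\psi$ of $N-M$ particles with $\|\psi\|_{p'}\le1$. Define $F$ on $\mathbb B^M$ by $\tilde F(z)=(\tilde D(z,\cdot),\psi)$. It is holomorphic and alternating, and $|\tilde F|\le C$ by Lemma 1.

Apply $T$ in each variable. The resulting function is alternating and has the same value at $b$. By (9), its norm in $(A^2)^{\otimes M}$ is at most $C$. On alternating functions, evaluation at $b$ is represented by the antisymmetrization of $\bigotimes_iK(\cdot,b_i)$. Therefore $|\tilde F(b)|\le C\,G(b)^{1/2}$.

Taking the supremum over $\psi$ gives $R_N^{(M)}(b)^{1/2m}\le C\,G(b)^{1/2}$. $\square$

By (4) and Cauchy's estimates, the correlation functions are locally equicontinuous. Every complete sequence therefore has a subsequence along which they all converge locally uniformly. Every such limit is an infinite system whose density is bounded above and below on the whole ball.

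## 4 Critical field

**Theorem 2.** *Let $m>1$ and $d<k<(2m-1)d$. There is a complete sequence for which $R_N\to0$ locally uniformly on $\mathbb B$.*

Fix $n$ and a compact set $\mathcal K\subset\mathbb B$. We construct spaces $H_N\supset\mathcal P_n$, with $N$ arbitrarily large, for which $\mathbb E\,n_{\mathcal K}$ is arbitrarily small. A diagonal choice and the sub-mean value inequality then give the theorem.

In this section we write $d\omega=\delta^kd\mu$ and $\|F\|=\|\tilde F\|_p$. Let $e_1,\dots,e_q$ be a basis of $\mathcal P_n$. Put $\alpha=(p-1)d-k>0$, and choose $\varepsilon\in(0,1)$ with

$$\alpha(1-\varepsilon)>\varepsilon kq. \tag{10}$$

We let $t\to0$ and set $h=t^{1-\varepsilon}$. Implied constants do not depend on $t$.

### 4.1 Boundary orbitals

We recall three facts from [14]. The quantity $|1-\langle z,z'\rangle|^{1/2}$ satisfies the triangle inequality on the closed ball. For $|\zeta|=1$, the region $\{|1-\langle z,\zeta\rangle|<h\}$ has $\omega$-measure $\asymp h^k$. Its trace on the sphere has area $\asymp h^d$.

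Choose a maximal family $\zeta_1,\dots,\zeta_N$ on the sphere with $|1-\langle\zeta_i,\zeta_j\rangle|\ge4h$ for $i\neq j$. Then $N\asymp h^{-d}$, and the cells

$$Q_j=\{z\in\mathbb B:|1-\langle z,\zeta_j\rangle|<h\}$$

are disjoint. For a large exponent $s$, independent of $t$, define

$$g_j(z)=\Big(\frac t{1+t-\langle z,\zeta_j\rangle}\Big)^s,\qquad g_j^0=g_j\mathbf 1_{Q_j}.$$

We have $|g_j|\le\min\{1,(t/|1-\langle z,\zeta_j\rangle|)^s\}$, and $|g_j|\ge2^{-s}$ where $|1-\langle z,\zeta_j\rangle|<t$. Summing over dyadic regions gives

$$\gamma^p:=\|g_j^0\|^p\asymp t^k,\qquad \int|g_j|^{p-1}d\omega\lesssim t^k,\qquad |g_j|\le t^{\varepsilon s}\ \text{ outside }Q_j. \tag{11}$$

The functionals

$$\lambda_j(f)=\gamma^{-p}\int_{Q_j}f\,\bar g_j\,|g_j|^{p-2}\,d\omega$$

have norm $1/\gamma$ on $L^p(\omega)$ and satisfy $\lambda_j(g_i^0)=\delta_{ij}$.

The number $\lambda_j(1)$ does not depend on $j$, and we claim that $|\lambda_j(1)|\asymp1$. The upper bound follows from (11). For the lower bound, expand $g_j^m$ and $g_j^{m-1}$ in powers of $\langle z,\zeta_j\rangle$. All coefficients are positive, and those of order $i\in[1/t,2/t]$ are $\asymp t$. Moreover $\int|\langle z,\zeta_j\rangle|^{2i}d\omega\asymp i^{1-k}$. Orthogonality gives

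$$\int_{\mathbb B}\overline{g_j^m}\,g_j^{m-1}\,d\omega\gtrsim t^{-1}\,t^2\,t^{k-1}=t^k .$$

The part outside $Q_j$ is $o(t^k)$ for large $s$, which proves the claim.

Since $Q_j$ has Euclidean diameter $O(h^{1/2})$, (11) also gives

$$\lambda_j(e_a)=\lambda_j(1)\,e_a(\zeta_j)+O(h^{1/2}).$$

The caps $|1-\langle\cdot,\zeta_j\rangle|<4h$ cover the sphere. Hence $N^{-1}\sum_j|e(\zeta_j)|^2$ dominates the squared $L^2$ norm of $e$ on the sphere, up to a constant, for $e\in\mathcal P_n$ and small $t$. It follows that the $q\times N$ matrix $\mathsf A=[\lambda_j(e_a)]$ has bounded entries and satisfies $\mathsf A\mathsf A^*\gtrsim N$.

Let $\mathsf C$ be an $(N-q)\times N$ matrix whose rows are orthonormal and orthogonal to the rows of $\mathsf A$. Define

$$\Omega=\bigwedge_{i=1}^{N-q}\sum_j\mathsf C_{ij}\,g_j,\qquad D=e_1\wedge\dots\wedge e_q\wedge\Omega .$$

We show below that $D\ne0$. It is therefore the Slater determinant of an $N$-dimensional space containing $\mathcal P_n$. Let $\Omega_0$ and $D_0$ be the same expressions with $g_j^0$ in place of $g_j$.

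### 4.2 Orbitals with disjoint supports

Put

$$X=N^{p-1}\gamma^p\asymp h^{-\alpha}t^{\varepsilon k},\qquad Y=N^{p-1}\omega(Q_1)\asymp h^{-\alpha}.$$

Both tend to infinity, by (10).

We first bound $\|D_0\|$ from below. For a set $S$ of $q$ columns, Jacobi's identity for complementary minors of a unitary matrix gives

$$|\det\mathsf C_{S^c}|=\frac{|\det\mathsf A_S|}{\det(\mathsf A\mathsf A^*)^{1/2}}\lesssim N^{-q/2}.$$

Since the supports are disjoint,

$$\|\Omega_0\|^p=\gamma^{p(N-q)}\sum_S|\det\mathsf C_{S^c}|^p\lesssim N^{q-pq/2}\,\gamma^{p(N-q)}.$$

On the other hand, $\lambda_1\otimes\dots\otimes\lambda_N$ maps $D_0$ to the determinant of the square matrix formed by $\mathsf A$ and $\mathsf C$. Its modulus is $\det(\mathsf A\mathsf A^*)^{1/2}\gtrsim N^{q/2}$. The $N!$ permuted copies of $Q_1\times\dots\times Q_N$ are disjoint, so

$$\|D_0\|^p\ge\int_{Q_1\times\dots\times Q_N}|D_0|^p\,d\omega^N\gtrsim N^{pq/2}\gamma^{pN}\gtrsim X^q\,\|\Omega_0\|^p. \tag{12}$$

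Next we show that any $l\le q$ fixed bounded functions $f_a$ satisfy

$$\|f_1\wedge\dots\wedge f_l\wedge\Omega_0\|^p\lesssim Y^l\,\|\Omega_0\|^p. \tag{13}$$

The wedge product is the sum of $\pm\det[f_a(z_i)]_{i\in I}\,\Omega_0(z_{I^c})$ over the sets $I$ of $l$ particles. A term vanishes unless the particles outside $I$ lie in distinct cells.

Consider the configurations in which the number of particles exceeds the number of occupied cells by $r$, where $0\le r\le l$. A contributing set $I$ contains every particle outside the cells, and all but at most one particle from each cell. There are thus $O(N^{l-r})$ contributing sets. On these configurations the $p$-th power of the wedge product is

$$\lesssim N^{(l-r)(p-1)}\sum_I|\Omega_0(z_{I^c})|^p .$$

Given $z_{I^c}$, exactly $q$ cells are empty, and the particles of $I$ must occupy $l-r$ of them. The set of such $z_I$ has measure $O(\omega(Q_1)^{l-r})$. After integration, these configurations contribute $O(Y^{l-r})\|\Omega_0\|^p$. Summing over $r$ proves (13).

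For a function of $N$ particles, put

$$[F]^p=\int_{\mathcal K}\|F(b,\cdot)\|^p\,d\omega(b)\le N\|F\|^p .$$

For small $t$ the set $\mathcal K$ meets no cell. So for $b\in\mathcal K$, the function $D_0(b,\cdot)$ is a sum of $q$ terms of the form (13) with $l=q-1$. Consequently

$$[D_0]^p\lesssim Y^{q-1}\|\Omega_0\|^p. \tag{14}$$

### 4.3 Escape to the boundary

It remains to restore the tails of the $g_j$. The operator $\mathsf L=1+\sum_j(g_j-g_j^0)\lambda_j$ on $L^p(\omega)$ maps $g_j^0$ to $g_j$. By (11), $\|\mathsf L-1\|\lesssim Nt^{\varepsilon s}/\gamma$. Applying it to one particle at a time gives

$$\|D-D_0\|\lesssim N^q\|\Omega-\Omega_0\|\le N^q\big((1+\|\mathsf L-1\|)^N-1\big)\|\Omega_0\| .$$

For $s$ large enough this is $o(N^{-1})\|\Omega_0\|$. Hence (12) and (14) also hold with $D$ in place of $D_0$, and in particular $D\ne0$. We conclude that

$$\mathbb E\,n_{\mathcal K}=\frac{[D]^p}{\|D\|^p}\lesssim\frac{Y^{q-1}}{X^q}\asymp t^{\alpha(1-\varepsilon)-\varepsilon kq}\longrightarrow0,$$

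by (10). This proves Theorem 2. $\square$

## 5 Density and incompressibility

For a strong field the density can be computed, also in the presence of a potential.

**Theorem 3.** *Let $\kappa\ge4d$, and let $V$ be a real $C^1$ function with $|\nabla V|\le\sqrt\kappa$. For every complete sequence and every real $f\in C_c^2(\mathbb B)$,*

$$\limsup_{N\to\infty}\Big|\int fR_N\,d\mu-c_\kappa\int f\,d\mu-\frac1{4k}\int(\nabla f\cdot\nabla V)R_N\,d\mu\Big|\le C\kappa^{d-1}\int\big(|\nabla f|+|\nabla^2f|\big)d\mu. \tag{15}$$

*The constant depends only on $d$ and $m$, and the limit is uniform in $V$.*

### 5.1 Exchange of one particle

Write $s=\operatorname{artanh}|u|$. In polar coordinates $d\mu=2d\,\sinh^{2d-1}\!s\,\cosh s\,ds$, and $\delta=\cosh^{-2}s$. We need the estimate

$$\int s^j\,e^{\sqrt\kappa\,s/2}\,\delta(u)^{\kappa/2}\,d\mu(u)\le C\kappa^{-d-j/2},\qquad j=0,2. \tag{16}$$

To obtain it, use $\sinh s\le s\cosh s$ and $\kappa-2d\ge\kappa/2$, and substitute $s=\sigma/\sqrt\kappa$. Since $x^{-2}\log\cosh x$ decreases, we have $\cosh^{-\kappa/2}(\sigma/\sqrt\kappa)\le\cosh^{-2}(\sigma/2)\le4e^{-\sigma}$, and (16) follows. The same estimate shows that $\int\delta^ke^Vd\mu<\infty$. Lemma 1 then gives $\|R_N\|_\infty\le C\kappa^d$.

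Let $\ell_j\in H_N$ be the Lagrange functions of the configuration, defined by $\ell_j(z_i)=\delta_{ij}$. Put

$$L_j(z)=|\ell_j(z)|\,\big(\delta(z)/\delta(z_j)\big)^{\kappa/2}.$$

By Cramer's rule, moving particle $j$ to $z$ multiplies the joint probability density $P$ by $L_j(z)^pe^{V(z)-V(z_j)}$. Thus, for any $\chi\ge0$,

$$\mathbb E\sum_j\chi(z_j)L_j(z)^pe^{V(z)-V(z_j)}=R_N(z)\int\chi\,d\mu .$$

Hölder's inequality bounds the same sum with first powers, $\mathbb E\sum_j\chi(z_j)L_j(z)e^{(V(z)-V(z_j))/p}$, by $\|R_N\|_\infty\int\chi\,d\mu$. Absorbing the exponential into $\chi$ and using $p\ge2$, we get

$$\mathbb E\sum_j\chi(z_j)L_j(z)\le C\kappa^d\int\chi(x)\,e^{\sqrt\kappa\,\operatorname{dist}(x,z)/2}\,d\mu(x). \tag{17}$$

### 5.2 Density of particles

We prove Theorem 3 by evaluating in two ways the quantity

$$I=c_\kappa\sum_j\int f(z)\,\ell_j(z)\,K(z_j,z)\,\delta(z)^\kappa\,d\mu(z).$$

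*First evaluation.* For $z\in\operatorname{supp}f$, the function $K(\cdot,z)$ differs from its Taylor polynomial of degree $n$ by at most $\eta_n$ on the ball, where $\eta_n\to0$. Lagrange interpolation is exact on $\mathcal P_n$ for large $N$. Therefore

$$\Big|\sum_j\ell_j(z)K(z_j,z)-\delta(z)^{-\kappa}\Big|\le\eta_n\Big(1+\sum_j|\ell_j(z)|\Big).$$

By (17) with $\chi=\delta^{\kappa/2}$, and (16), the last sum has bounded expectation, uniformly in $N$, $V$ and $z\in\operatorname{supp}f$. Hence

$$\mathbb E\,I\longrightarrow c_\kappa\int f\,d\mu. \tag{18}$$

*Second evaluation.* In the $j$-th term put $z=\varphi_{z_j}(u)$ and

$$F_j(u)=\ell_j(z)\,(1-\langle u,z_j\rangle)^{-\kappa}.$$

This function is holomorphic, with $F_j(0)=1$ and $|F_j(u)|\,\delta(u)^{\kappa/2}=L_j(z)$. By (1),

$$I=c_\kappa\sum_j\int f(\varphi_{z_j}(u))\,F_j(u)\,\delta(u)^\kappa\,d\mu(u).$$

Write

$$f(\varphi_x(u))=f(x)+\operatorname{Re}\langle u,\xi_x\rangle+\Theta(x,u),$$

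where $\xi_x$ is the gradient of $f\circ\varphi_x$ at $0$.

By (2), the integrals of $1$, $u_a$ and $\bar u_a$ against $c_\kappa F_j\delta^\kappa d\mu$ are $1$, $0$ and $\partial_aF_j(0)/\kappa$. The constant term therefore contributes $f(z_j)$. The real part of the linear term contributes

$$\frac1{4\kappa}\,\nabla f(z_j)\cdot\nabla\log L_j^2(z_j)=\frac1{4k}\,\nabla f(z_j)\cdot\big(\nabla_j\log P-\nabla V(z_j)\big).$$

The density $P$ is $C^1$ because $p\ge2$. Integrating by parts, we find

$$\operatorname{Re}\mathbb E\,I=\int fR_N\,d\mu-\frac1{4k}\int(\Delta f+\nabla f\cdot\nabla V)R_N\,d\mu+\mathcal E. \tag{19}$$

To bound the remainder $\mathcal E$, return to the variable $z$, apply (17), and change back to $u$. This gives

$$|\mathcal E|\le C\kappa^{2d}\iint|\Theta(x,u)|\,e^{\sqrt\kappa\,s/2}\,\delta(u)^{\kappa/2}\,d\mu(x)\,d\mu(u).$$

Let $y(\sigma)$ be the unit-speed geodesic from $x$ to $\varphi_x(u)$. Taylor's formula along it gives

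$$|\Theta(x,u)|\le\int_0^s(s-\sigma)\,|\nabla^2f|(y(\sigma))\,d\sigma+(s-\tanh s)\,|\nabla f|(x).$$

Average over the direction of $u$ and integrate in $x$. Spherical means preserve the integral with respect to $\mu$, and $s-\tanh s\le s^2$. The result is thus at most $s^2\int(|\nabla f|+|\nabla^2f|)\,d\mu$.

By (16), $|\mathcal E|$ is bounded by the right side of (15). So is the term containing $\Delta f$ in (19), since $\|R_N\|_\infty\le C\kappa^d$. Comparing (18) and (19) completes the proof. $\square$

### 5.3 Response to a potential

For a fixed test function, (15) says that the density equals $c_\kappa$ up to a relative error $O((1+\|\nabla V\|_\infty)/\kappa)$. The potential itself may be unbounded. In this sense the plasma is incompressible.

We also obtain the fluctuations. Fix $f\in C_c^\infty(\mathbb B)$ and take $V=\tau f$ with $|\tau|\,\|\nabla f\|_\infty\le\sqrt\kappa$. Apply (15) to $f$ and to $|\nabla f|^2$, and integrate in $\tau$. In the unperturbed state, as $N\to\infty$,

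$$\log\mathbb E\exp\Big(\tau\sum_jf(z_j)-\tau c_\kappa\!\int f\,d\mu\Big)=\frac{\tau^2c_\kappa}{8k}\int|\nabla f|^2d\mu+O\big(|\tau|\kappa^{d-1}\big)+o(1),$$

where the constant depends only on $d,m,f$. The quadratic term dominates for $1\ll|\tau|\lesssim\sqrt\kappa$.

## 6 Low dimensions and flat geometry

For $m=1$ the hypothesis of Theorem 1 is $k>d$, the condition for the LLL to exist. For $m=3$ the critical value is $k=5$ on the disc and $k=10$ on $\mathbb B^2_\rho$.

In every dimension, (1) and (3) give the limiting two-point function

$$R^{(2)}(x,y)\asymp\big(1-\cosh^{-2\kappa}\operatorname{dist}(x,y)\big)^m .$$

It vanishes to order exactly $2m$ at coincident points, and is bounded away from zero at large distances.

For $d\ge2$ the higher correlation functions are not comparable to products of pair factors. Shrink three points to the origin by a factor $r$. If they are complex affinely independent, then $G\asymp r^4$ and $R^{(3)}\asymp r^{4m}$. If they lie on a complex line, then $G\asymp r^6$ and $R^{(3)}\asymp r^{6m}$.

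Finally, the volume element of $\mathbb B^d_\rho$ is $(\pi\rho^2)^d\,d\mu/d!$. By Theorem 3 the physical density, averaged against a fixed test function of $z$, is

$$\mathcal N=\Big(\frac B{2\pi m}\Big)^d\Big(1+O\Big(\frac1{B\rho^2}\Big)\Big).$$

The filling factor therefore tends to $1/m^d$ when $\rho\to\infty$ after $N\to\infty$. For $d=m=1$ we recover the value $B/2\pi$ of [5].

## 7 Conclusion

We have taken the thermodynamic limit of Laughlin states on the Bergman ball at fixed curvature, in every dimension. Above the field $B\rho^2=2(2m-1)d$, every complete filling gives a liquid whose correlation functions are comparable to the $m$-th powers of those of the filled level at field $B/m$. Below it, some complete filling loses all its particles to the boundary. For strong fields we have also computed the density and its response to a potential.

Three questions are left open. For $m>1$ we have not treated the critical field itself. Theorem 2 uses special outer orbitals, so the closed-shell droplet may survive in weaker fields. We have also not shown that the limit is unique or invariant under $SU(d,1)$.
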